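\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Shape instability of the ball for sums of Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum of the first $n$ Dirichlet eigenvalues among domains of given volume. The ball is a critical shape when $n$ is the last index of one of its eigenspaces, and Baur asked whether the three-dimensional ball is a saddle point for infinitely many such $n$. We prove that in every dimension the ball is a saddle point for a positive proportion of these indices, and that in dimensions two and three the proportion is one. The proof rests on an asymptotic formula that expresses the second shape derivative through the Hurwitz zeta function and the lengths of the periodic billiard orbits.
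\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the stability of the ball for the sum of the first $n$ eigenvalues of the Dirichlet Laplacian when $n$ is large. We compute the second shape derivative of the sum, find its leading term as $n\to\infty$, and deduce that in dimensions two and three the ball is almost never a local minimizer. This solves a problem posed by Baur \cite{Ba26}. We first state the problem and recall what is known.

Let $d\ge2$ and let $\mathbb B$ be the unit ball of $\mathbb R^d$, with boundary $\mathbb S$. For a bounded open set $\Omega\subseteq\mathbb R^d$ with Dirichlet eigenvalues $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$, we consider the scale-invariant functional
\[
S_n(\Omega):=|\Omega|^{2/d}\bigl(\lambda_1(\Omega)+\dots+\lambda_n(\Omega)\bigr).
\]
The ball minimizes $S_1$ by the Faber-Krahn inequality. At the other end of the spectrum, Larson \cite{La19} proved that the minimizers of $S_n$ among convex sets approach a ball as $n\to\infty$. It is then natural to ask how often the ball itself is optimal. For a single eigenvalue in the plane, the corresponding question was studied by Wolf and Keller \cite{WoKe94} and by Berger \cite{Be15}, who showed that the disk is not optimal from the fifth eigenvalue on.

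For sums, the ball is a critical shape exactly when $\lambda_n(\mathbb B)<\lambda_{n+1}(\mathbb B)$ (see \cite{Ba26}). We call such an $n$ a \emph{critical index} and list the critical indices as $n_1<n_2<\dots$. The \emph{density} of a set $E$ of critical indices is the limit of $N^{-1}\#\{i\le N:n_i\in E\}$, and the lower density is the corresponding lower limit. As in \cite{Ba26}, the ball is a \emph{saddle point} of $S_n$ if $n$ is critical and some deformation has negative second variation.

Baur computed the second variation for $d=2,3$. He proved that the disk is a saddle point for infinitely many $n$, by applying an elliptical deformation at the indices that precede a radial eigenvalue. He also showed that this mechanism fails for $d=3$, where ellipsoidal deformations have positive second variation for large $n$. He left open whether the three-dimensional ball is a saddle point infinitely often and conjectured that it is. His computations suggest that saddle points eventually dominate (see \cite[Sec.~1.2]{Ba26}).

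We prove this conjecture in a stronger form. In Theorem \ref{thm:all} we show that, for every $d\ge2$, a spherical harmonic of degree three has negative second variation for a set of critical indices of density $0.3027\ldots$, a number that does not depend on $d$. In Theorem \ref{thm:main} we show that, for $d=2$ and $d=3$, \emph{the critical indices for which the ball is a saddle point have density one}. The competing domains are convex and have analytic boundary.

Both results come from Theorem \ref{thm:asym}. With $\kappa:=\lambda_n(\mathbb B)^{1/2}$, the second variation is a sum of about $\kappa^d$ terms of typical size $\kappa^3$, with both signs and with small denominators. For a deformation of fixed odd degree, we show that everything cancels down to order $\kappa^{d+3/2}$. What remains is a finite sum of values of the Hurwitz zeta function, one for each family of regular polygons that resonates with the deformation. The arguments of these values are asymptotically random, and each prime degree brings in new independent ones. For $d=3$, a prime degree $L$ destabilizes the ball with probability of order at least $1/L$, provided that the other terms stay bounded. The divergence of the sum of the reciprocals of the primes is then just enough to conclude.

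The role of polygonal orbits in the spectrum of the ball goes back to Balian and Bloch \cite{BaBl72}. Their behavior under deformations and the octupole instability of finite fermion systems have been studied in physics, by semiclassical and numerical methods (see Creagh \cite{Cr96} and Hamamoto et al.~\cite{HaEtAl91}). Replacing an almost periodic function by a series of independent random variables is a familiar device in lattice point problems (see Heath-Brown \cite{He92} and Bleher \cite{Bl92}).

Section \ref{sec:prelim} collects the facts on special functions that we use. In Section \ref{sec:second} we compute the second derivative, and in Section \ref{sec:asym} its asymptotic behavior. Section \ref{sec:comparison} compares the formula with earlier work, and Section \ref{sec:appl} contains the two density theorems.

\section{Some notions on Bessel functions and spherical harmonics}\label{sec:prelim}

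We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\paragraph{Zeros of Bessel functions.}
For $\nu\ge0$, let $\mathcal J_\nu=\{j_{\nu,1}<j_{\nu,2}<\dots\}$ be the set of positive zeros of $J_\nu$, and let $N_\nu(x)$ be the number of those not exceeding $x$. We recall from Watson \cite[Chap.~XV]{Wa44} that $j_{\nu,1}>\nu$ and that $\mathcal J_\nu$ and $\mathcal J_{\nu+1}$ interlace. Hence
\begin{equation}\label{interlace}
0\le N_\nu(x)-N_{\nu+k}(x)\le k\qquad\text{for all integers }k\ge1.
\end{equation}
If $\nu$ is rational, then $\mathcal J_\nu\cap\mathcal J_{\nu+k}=\emptyset$ by Siegel's theorem (see \cite[\S15.28]{Wa44}). The min-max principle for the quotient $\int_0^1(f'^2+\nu^2r^{-2}f^2)r\,dr\big/\int_0^1f^2r\,dr$ gives
\begin{equation}\label{minmax}
j_{\nu,s}^2+\mu^2-\nu^2\le j_{\mu,s}^2\le(\mu/\nu)^2j_{\nu,s}^2\qquad\text{for }0<\nu<\mu.
\end{equation}
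By the product formula for $J_\nu$, we have
\begin{equation}\label{ML}
F_\nu(x):=\frac{xJ_\nu'(x)}{J_\nu(x)}=\nu+\sum_{b\in\mathcal J_\nu}\frac{2x^2}{x^2-b^2}.
\end{equation}
Bessel's equation shows that $F_\nu(x)=\frac a{x-a}+\frac12+o(1)$ as $x\to a\in\mathcal J_\nu$. Comparison with \eqref{ML} yields the known identity (cf.~Calogero \cite{Ca77})
\begin{equation}\label{calogero}
\nu+1+\sum_{b\in\mathcal J_\nu\setminus\{a\}}\frac{2a^2}{a^2-b^2}=0\qquad\text{for all }a\in\mathcal J_\nu.
\end{equation}

\paragraph{The phase.}
For $x>\nu$ we set
\[
\xi_\nu(x):=\frac1\pi\Bigl(\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x\Bigr)+\frac14.
\]
Then $\xi_\nu'(x)=\sqrt{x^2-\nu^2}/(\pi x)$, $\partial_\nu\xi_\nu(x)=-\frac1\pi\arccos\frac\nu x$, and $\xi_\nu(x)-\frac14\asymp(x^2-\nu^2)^{3/2}x^{-2}$. Let $\theta_\nu$ be the Bessel phase function, normalized so that $\theta_\nu(j_{\nu,s})=\pi(s-\frac12)$. Filonov et al.~\cite{FiEtAl24} proved that
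\[
0<\pi\Bigl(\xi_\nu(x)-\frac12\Bigr)-\theta_\nu(x)<\frac{3x^2+2\nu^2}{24(x^2-\nu^2)^{3/2}}\qquad\text{for all }x>\nu\ge0.
\]
At $x=j_{\nu,s}$ the first inequality gives $\xi_\nu(x)>s$, so the right-hand side is $O(1/s)$. Thus, uniformly in $\nu\ge0$, $s\ge1$, and $x>\nu$,
\begin{equation}\label{phase}
\xi_\nu(j_{\nu,s})=s+O(1/s),\qquad N_\nu(x)=\xi_\nu(x)+O(1).
\end{equation}

\paragraph{Spherical harmonics.}
We equip $\mathbb S$ with its uniform probability measure. Let $H_l$ be the space of real spherical harmonics of degree $l$, let $d_l$ be its dimension, and let $\Pi_l$ be the orthogonal projector onto it. To the degree $l$ we always associate the order
\[
\nu=\nu_l:=l+\frac d2-1.
\]
The eigenvalues of $\mathbb B$ are the numbers $j^2$ with $j\in\mathcal J_{\nu_l}$. By Siegel's theorem, the corresponding eigenspace is exactly $r^{1-d/2}J_\nu(jr)H_l$.

Let $P_l$ be the zonal polynomial of degree $l$ with $P_l(1)=1$, so that $d_lP_l(x\cdot y)$ is the kernel of $\Pi_l$. For an odd integer $L\ge1$ and any $e\in\mathbb S$, we define $\gamma_{L,k}$ and $c_{l,l'}$ by
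\[
P_L(\cos\varphi)=\sum_{k\in\mathbb Z}\gamma_{L,k}\mathrm e^{\mathrm ik\varphi},\qquad
c_{l,l'}:=d_ld_{l'}\int_{\mathbb S}(P_LP_lP_{l'})(e\cdot y)\,dy.
\]
Both $\gamma_{L,k}$ and $c_{l,l+k}$ vanish unless $k$ is odd and $|k|\le L$. Moreover, $c_{l,l'}=c_{l',l}$ and $\sum_{k>0}\gamma_{L,k}=\frac12$.

The orthonormal polynomials $\sqrt{d_l}P_l$ have a Jacobi matrix $\mathcal A$ with zero diagonal and off-diagonal entries $\frac12+O(l^{-2})$ (see Szeg\H o \cite[\S4.7]{Sz75}). We have $c_{l,l'}=\sqrt{d_ld_{l'}}\,P_L(\mathcal A)_{l,l'}$. For the doubly infinite matrix with off-diagonal entries $\frac12$, the $(l,l+k)$ entry of $P_L$ is $\gamma_{L,k}$. Therefore, for fixed $L$ and $k>0$, and with $C_d:=2/(d-2)!$,
\begin{equation}\label{cll}
d_l=C_d\nu^{d-2}+O\bigl((1+\nu)^{d-3}\bigr),\qquad
c_{l,l+k}=C_d\gamma_{L,k}\nu^{d-2}+O\bigl((1+\nu)^{d-3}\bigr).
\end{equation}

\section{Second derivative of the eigenvalue sums}\label{sec:second}

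Let $L$ be odd, let $Y\in H_L$ have norm one, and set
\[
\Omega_t:=\{ry:y\in\mathbb S,\ 0\le r<1+tY(y)\}.
\]
For small $t$, this domain is convex and has analytic boundary. The following formula is due to Baur \cite{Ba26} for $d=2,3$. To obtain it in any dimension, we add the eigenvalues that split from one eigenspace and use the addition theorem, as is done for first derivatives by Lamberti and Lanza de Cristoforis \cite{LaLa06} and by Dalla Riva et al.~\cite[Sec.~7.2]{DaEtAl25}.

\begin{proposition}\label{prop:second}
Let $n$ be a critical index and $\kappa:=\lambda_n(\mathbb B)^{1/2}$. Then
\[
S_n(\Omega_t)=S_n(\mathbb B)+|\mathbb B|^{2/d}D_L(\kappa)\,t^2+O(t^3)\qquad\text{as }t\to0,
\]
where
\begin{equation}\label{DL}
D_L(\kappa):=\sum_{l\ge0}\ \sum_{j\in\mathcal J_{\nu_l},\ j\le\kappa}j^2\Bigl(d\,d_l+2\sum_{l'\ne l}c_{l,l'}F_{\nu_{l'}}(j)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
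Let $\lambda=j^2$ with $j\in\mathcal J_{\nu_l}$. We pull the problem back to $\mathbb B$ and apply Rellich's theorem (see Kato \cite[VII \S6.5]{Ka95}). This gives $d_l$ analytic branches $\lambda+t\lambda^{(1)}+t^2\lambda^{(2)}+\dots$, with orthogonal eigenfunctions. By elliptic regularity, the eigenfunctions have extensions across the boundary with Taylor expansions $u_0+tu_1+t^2u_2+\dots$, where $u_0,u_1,u_2\in C^2(\overline{\mathbb B})$. We normalize the $i$-th branch so that $\partial_ru_0=Y_i$ on $\mathbb S$, where $\{Y_i\}$ is an orthonormal basis of $H_l$.

With the measure $r^{d-1}dr\,dy$ on $\mathbb B$, we have $\int_{\mathbb B}u_0^2=1/(2\lambda)$, and Green's identity reads
\begin{equation}\label{green}
\langle v,Y_i\rangle_{L^2(\mathbb S)}=-\int_{\mathbb B}u_0\,(\Delta+\lambda)v.
\end{equation}
Since $\partial_r^2u_0=-(d-1)Y_i$ on $\mathbb S$, the boundary condition gives
\[
u_1=-YY_i,\qquad u_2=-Y\partial_ru_1+\frac{d-1}2Y^2Y_i\qquad\text{on }\mathbb S.
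\]
As $Y$ is odd, $\Pi_l(YY_i)=0$. So \eqref{green} with $v=u_1$ gives $\lambda^{(1)}=0$. Then $(\Delta+\lambda)u_1=0$, and by separation of variables
\[
\partial_ru_1+\sum_{l'\ne l}\Bigl(F_{\nu_{l'}}(j)+1-\frac d2\Bigr)\Pi_{l'}(YY_i)\in H_l\qquad\text{on }\mathbb S.
\]
Now $(\Delta+\lambda)u_2=-\lambda^{(2)}u_0$, and \eqref{green} with $v=u_2$ yields
\[
\lambda^{(2)}=\lambda\sum_{l'\ne l}\bigl(2F_{\nu_{l'}}(j)+1\bigr)\|\Pi_{l'}(YY_i)\|^2.
\]
The addition theorem and the Funk-Hecke formula give $\sum_i\|\Pi_{l'}(YY_i)\|^2=c_{l,l'}$ and $\sum_i\|YY_i\|^2=d_l$. Since $n$ is critical, for small $t$ the first $n$ eigenvalues of $\Omega_t$ are the branches with $j\le\kappa$. We add them and multiply by $|\Omega_t|^{2/d}=|\mathbb B|^{2/d}\bigl(1+(d-1)t^2+O(t^3)\bigr)$.
\end{proof}

\section{Asymptotic behavior of the second derivative}\label{sec:asym}

In this section $L$ is odd and fixed, $\kappa$ is large, and constants may depend on $d$ and $L$. We rewrite \eqref{DL} as
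\begin{equation}\label{DT}
D_L(\kappa)=d\sum_ld_lE_\nu+2\sum_{\substack{0<k\le L\\k\text{ odd}}}\ \sum_lc_{l,l+k}T_{\nu,k},
\end{equation}
where $\nu=\nu_l$ and
\[
E_\nu:=\sum_{j\in\mathcal J_\nu,\ j\le\kappa}j^2,\qquad
T_{\nu,k}:=\sum_{j\in\mathcal J_\nu,\ j\le\kappa}j^2F_{\nu+k}(j)+\sum_{j\in\mathcal J_{\nu+k},\ j\le\kappa}j^2F_\nu(j).
\]
Only the orders $\nu<\kappa$ contribute. For these we set
\[
w:=\sqrt{\kappa^2-\nu^2},\qquad\alpha:=\arccos(\nu/\kappa),\qquad\ell:=\kappa-\nu,\qquad M:=\kappa\alpha^3,
\]
so that $w\asymp\kappa\alpha$ and $\ell\asymp\kappa\alpha^2$. By \eqref{phase} and an integration by parts,
\begin{equation}\label{E}
E_\nu=\frac{w^3}{3\pi}+O(\kappa^2).
\end{equation}
Until Section \ref{sec:back} we fix an odd $k\le L$ and write $\mu:=\nu+k$ and $m:=N_\nu(\kappa)-N_\mu(\kappa)$.

\subsection{From $T_{\nu,k}$ to pairs of zeros}

Let $a$ and $b$ range over $\mathcal J_\nu\cup\mathcal J_\mu$. We set $\varepsilon_a:=1$ on $\mathcal J_\nu$ and $\varepsilon_a:=-1$ on $\mathcal J_\mu$. By \eqref{interlace}, the sum of $\varepsilon_a$ over any interval has modulus at most $k$. Summation by parts in both variables then gives, for a smooth function $f$ on a rectangle $I\times I'$,
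\begin{equation}\label{abel}
\Bigl|\sum_{a\in I,\ b\in I'}\varepsilon_a\varepsilon_bf(a,b)\Bigr|\le k^2\sum_{i,i'\in\{0,1\}}|I|^i|I'|^{i'}\sup|\partial_a^i\partial_b^{i'}f|.
\end{equation}

\begin{lemma}\label{lem:pairs}
We have
\[
T_{\nu,k}=\frac{2w^3}{3\pi}+U_\nu+O(\kappa^2),\qquad\text{where}\quad
U_\nu:=\sum_{a\le\kappa<b}\varepsilon_a\varepsilon_b\frac{2a^4}{b^2-a^2}.
\]
For $H\ge1$, the pairs with $\max(\kappa-a,b-\kappa)>H$ contribute $O(\kappa^3/H)$ to $U_\nu$.
\end{lemma}

\begin{proof}
By \eqref{ML} and \eqref{calogero}, the value $F_\mu(a)$ for $a\in\mathcal J_\nu$ and the value $F_\nu(a)$ for $a\in\mathcal J_\mu$ are both given by
\[
k\varepsilon_a-1+\sum_{b\ne a}\varepsilon_a\varepsilon_b\frac{2a^2}{b^2-a^2}.
\]
We multiply by $a^2$ and sum over $a\le\kappa$. After symmetrization, the terms with $b\le\kappa$ give
\[
-\sum_{a,b\le\kappa,\ a\ne b}\varepsilon_a\varepsilon_b(a^2+b^2)=2(E_\nu+E_\mu)-2m(E_\nu-E_\mu).
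\]
Hence $T_{\nu,k}=E_\nu+E_\mu+(k-2m)(E_\nu-E_\mu)+U_\nu$. Summation by parts gives $E_\nu-E_\mu=O(\kappa^2)$, and the first claim follows from \eqref{E}.

The part of $(0,\kappa]\times(\kappa,\infty)$ where $h<\max(\kappa-a,b-\kappa)\le2h$ is a union of at most two rectangles, on which $b-a\asymp h$. By \eqref{abel} it contributes $O(\kappa^3/h)$. We sum over $h=H,2H,4H,\dots$.
\end{proof}

We can now dispose of the orders close to $\kappa$.

\begin{lemma}\label{lem:glancing}
We have $\sum_{\kappa-\kappa^{3/5}<\nu<\kappa}|T_{\nu,k}|=O(\kappa^{17/5})$.
\end{lemma}

\begin{proof}
We take $H=\kappa^{1/5}$ in Lemma \ref{lem:pairs}. The function $\sqrt xJ_\nu(x)$ solves $v''+(1-(\nu^2-\frac14)x^{-2})v=0$, and the coefficient is $O(\kappa^{-2/5})$ for $|x-\kappa|\le2H$. By Sturm's comparison theorem, its zeros in this interval are $\gtrsim\kappa^{1/5}$ apart. The same holds for $J_\mu$. By \eqref{minmax}, we have $j_{\mu,s}-j_{\nu,s}\asymp1$ whenever one of these two zeros is within $H$ of $\kappa$.

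So only $O(1)$ pairs remain in $U_\nu$. Each has $b-a\gtrsim\kappa^{1/5}$, unless $(a,b)=(j_{\nu,s},j_{\mu,s})$ for some $s$, in which case $b-a\gtrsim1$ and $m\ge1$. Thus $|U_\nu|\lesssim\kappa^3(\kappa^{-1/5}+m)$. The sum of $m$ over our orders telescopes and is $O(\kappa^{2/5})$ by \eqref{phase}. Finally, $w^3=O(\kappa^{12/5})$ for each of the $O(\kappa^{3/5})$ orders.
\end{proof}

\subsection{From pairs of zeros to a cotangent}

Let $\mathcal I$ be the set of the remaining orders, those with $\nu\le\kappa-\kappa^{3/5}$. On $\mathcal I$ we have $\alpha\gtrsim\kappa^{-1/5}$ and $M\gtrsim\kappa^{2/5}$. We define
\begin{equation}\label{delta}
\delta:=\xi_\nu(\kappa)-\xi_\mu(\kappa)=\frac1\pi\int_\nu^{\nu+k}\arccos\frac y\kappa\,dy,\qquad\tau:=\delta-m.
\end{equation}
We set $\rho:=1$ if $|\tau|\le\frac12$, and $\rho:=\operatorname{dist}(\delta,\mathbb Z)$ otherwise. Finally, let $g(\tau):=\pi\tau\cot\pi\tau$, with $g(0):=1$.

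\begin{lemma}\label{lem:cot}
Let $\nu\in\mathcal I$. Then $|\tau|\le1+O(1/M)$. If $M\rho$ exceeds a suitable constant, then $|g(\tau)|\lesssim1/\rho$ and
\[
U_\nu=\frac{\kappa^2w}\pi\bigl(g(\tau)-1\bigr)+O\Bigl(\frac{\kappa^3}\ell\bigl(\log\kappa+\rho^{-2}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pairs}, we may restrict $a$ and $b$ to $I:=[\kappa-\ell/2,\kappa+\ell/2]$. On $I$, the function $\xi:=\xi_\nu$ satisfies $\xi'\asymp\alpha$ and $|\xi^{(i)}|\lesssim\alpha\ell^{1-i}$ for $i=2,3$. We write
\[
\frac{2a^4}{b^2-a^2}=\frac{R(a,b)}{\xi(b)-\xi(a)},\qquad R(a,b):=\frac{2a^4}{a+b}\int_0^1\xi'\bigl(a+y(b-a)\bigr)\,dy.
\]
Then $R_0:=R(\kappa,\kappa)=\kappa^2w/\pi$, and $|\partial_a^i\partial_b^{i'}R|\lesssim R_0\ell^{-i-i'}$ for $i,i'\in\{0,1\}$. It follows that, for $a\le\kappa<b$,
\[
\Bigl|\partial_a^i\partial_b^{i'}\frac{R(a,b)-R_0}{\xi(b)-\xi(a)}\Bigr|\lesssim\frac{\kappa^3}\ell(b-a)^{-i-i'}.
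\]
There are $O(1)$ pairs within distance one of $(\kappa,\kappa)$. We cover the others by $O(\log\kappa)$ dyadic rectangles as before and apply \eqref{abel}. This gives
\[
U_\nu=R_0V+O\Bigl(\frac{\kappa^3\log\kappa}\ell\Bigr),\qquad
V:=\sum_{\substack{a,b\in I\\a\le\kappa<b}}\frac{\varepsilon_a\varepsilon_b}{\xi(b)-\xi(a)}.
\]
Since $R_0/M\asymp\kappa^3/\ell$, it remains to show that $V=g(\tau)-1+O\bigl((\log\kappa+\rho^{-2})/M\bigr)$.

Let $x_0>x_1>\dots$ be the values of $\xi$ at the zeros of $J_\nu$ in $I\cap(0,\kappa]$, and let $y_0<y_1<\dots$ be its values at those in $I\cap(\kappa,\infty)$. Define $x_i'$ and $y_i'$ in the same way from the zeros of $J_\mu$, with the same function $\xi$. By \eqref{phase}, all these zeros have index $s\asymp M$, and the $i$-th zero of each list is at distance $O((i+1)/\alpha)$ from $\kappa$. Moreover, $(\xi_\nu-\xi_\mu)'=O(1/w)$ on $I$. Thus, with $N:=N_\nu(\kappa)$, formula \eqref{phase} gives
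\begin{equation}\label{model}
(x_i,x_i',y_i,y_i')=(N-i,\ N+\tau-i,\ N+1+i,\ N+\tau+1+i)+O\bigl((i+1)/M\bigr).
\end{equation}
The inequalities $y_0'>x_0$ and $y_0>x_0'$ now show that $|\tau|\le1+O(1/M)$. If $|\tau|>\frac12$, then $\bigl|1-|\tau|\bigr|=\rho$. So, when $M\rho$ is large, we have $1-|\tau|\ge\rho/2$ in all cases. In particular, $|g(\tau)|\lesssim1/\rho$.

The four lists have lengths $\asymp M$, and the two lengths on the same side of $\kappa$ differ by at most $k$. We discard the outermost zeros in excess. Each of them contributes $O(1/M)$ to $V$, by summation by parts in the other variable. The rest of $V$ is the sum over $i,i'$ of
\[
V_{ii'}:=\frac1{y_{i'}-x_i}-\frac1{y_{i'}'-x_i}-\frac1{y_{i'}-x_i'}+\frac1{y_{i'}'-x_i'}
=-2\int_{x_i}^{x_i'}\!\!\int_{y_{i'}}^{y_{i'}'}\frac{dy\,dx}{(y-x)^3}.
\]
Let $r:=i+i'+1$. Without the errors in \eqref{model}, $V_{ii'}$ would equal $\frac2r-\frac1{r+\tau}-\frac1{r-\tau}$. For $r\ge2$, the rectangle of integration has sides $O(1)$, the integrand is $O(r^{-3})$, and the errors move the edges by $O(r/M)$. So they change $V_{ii'}$ by $O(r^{-2}/M)$. For $r=1$ they change it by $O(\rho^{-2}/M)$. The total change is $O\bigl((\log\kappa+\rho^{-2})/M\bigr)$. Extending the sum to all $i,i'\ge0$ costs $O(1/M)$, and
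\[
\sum_{r\ge1}r\Bigl(\frac2r-\frac1{r+\tau}-\frac1{r-\tau}\Bigr)=-\sum_{r\ge1}\frac{2\tau^2}{r^2-\tau^2}=g(\tau)-1.\qedhere
\]
\end{proof}

\subsection{Summing over the orders}

Let $\mathcal F$ be the set of reduced fractions $p/q\in(0,\frac12)$ with $q$ odd. For $p/q\in\mathcal F$ we define
\[
\beta_{p/q}:=\cos^{d-2}\frac{\pi p}q\,\sin^{3/2}\frac{\pi p}q,\qquad
\vartheta_{p/q}(\kappa):=\Bigl\{-\frac{q\kappa}\pi\sin\frac{\pi p}q-\frac q4+\frac{p(d-2)}2\Bigr\},
\]
where the braces denote the fractional part. We recall that the Hurwitz zeta function satisfies
\begin{equation}\label{hurwitz}
\zeta(\tfrac12,x)=\sum_{r=0}^{A-1}(r+x)^{-1/2}-2\sqrt A+O(A^{-1/2}),
\end{equation}
uniformly for $x\in(0,1]$ and integers $A\ge1$.

\begin{lemma}\label{lem:sum}
Fix $\eta>0$. Let $\kappa\to\infty$ subject to $\vartheta_{p/q}(\kappa)\in[\eta,1-\eta]$ for all $p/q\in\mathcal F$ with $q\mid k$. Then $M\rho\to\infty$ uniformly on $\mathcal I$, and
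\begin{gather}
\sum_{\nu\in\mathcal I}\frac1{\ell\rho^2}=o(\kappa^{1/2}),\qquad
\sum_{\nu\in\mathcal I}(1+\nu)^{d-3}\frac w\rho=O(\kappa^{d-1}\log\kappa),\label{errors}\\
\sum_{\nu\in\mathcal I}\nu^{d-2}w\,g(\tau)=-\sqrt{2\pi}\,\kappa^{d-1/2}\Biggl(\sum_{p/q\in\mathcal F,\ q\mid k}\frac{\beta_{p/q}}{\sqrt q}\,\zeta\bigl(\tfrac12,\vartheta_{p/q}(\kappa)\bigr)+o(1)\Biggr).\label{resonant}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{delta}, $\delta$ is a decreasing function of $\nu$, with $0<\delta<k/2$ and $\delta=k\alpha/\pi+O(1/w)$. It crosses an integer only within $O(1)$ of the points $\nu_*:=\kappa\cos(\pi p/q)$, where $p/q\in\mathcal F$ and $q\mid k$. The integer crossed there is $P:=kp/q$. For each such fraction we set
\[
w_*:=\kappa\sin\frac{\pi p}q,\qquad u:=\frac{\nu-\nu_*}{\sqrt{2\pi w_*}}.
\]
We fix an integer $A\ge1$ and call $\{\nu:qu^2\le A\}$ the zone of $p/q$. We first let $\kappa\to\infty$ and then $A\to\infty$.

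\emph{Outside the zones.} Here the constants do not depend on $A$. We have $|\nu-\nu_*|\gtrsim\sqrt{A\kappa}$ for each $\nu_*$, and
\begin{equation}\label{distance}
\rho\ge\operatorname{dist}(\delta,\mathbb Z)\gtrsim\min\Bigl(\alpha,\ \min_{\nu_*}\frac{|\nu-\nu_*|}\kappa\Bigr).
\end{equation}
Hence $M\rho\gtrsim\kappa^{1/5}$. The contribution to the first sum in \eqref{errors} is
\[
\lesssim\sum_\nu\frac\kappa{\ell^2}+\sum_{\nu_*}\sum_\nu\frac\kappa{|\nu-\nu_*|^2}\lesssim\kappa^{2/5}+\sqrt{\kappa/A},
\]
and the contribution to the second is $O(\kappa^{d-1}\log\kappa)$, again by \eqref{distance}.

Next, $g(\tau)=\pi\tau\cot\pi\delta$, and $\tau=r_\nu-r_{\nu+k}$ with $r_\nu:=\xi_\nu(\kappa)-N_\nu(\kappa)=O(1)$. So the sums of $\tau$ over intervals of orders are bounded. On each interval complementary to the zones, $\cot\pi\delta$ is monotone and $O(\kappa^{1/5}+\sqrt{\kappa/A})$. The weight $\nu^{d-2}w$ has supremum and total variation $O(\kappa^{d-1})$. By summation by parts, the contribution to the left-hand side of \eqref{resonant} is $O\bigl(\kappa^{d-1}(\kappa^{1/5}+\sqrt{\kappa/A})\bigr)$.

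\emph{Inside a zone.} Here the constants may depend on $A$ and $\eta$. Write $\vartheta:=\vartheta_{p/q}(\kappa)$ and recall that $\nu=l+d/2-1$. Taylor's formula at $\nu_*$ gives
\begin{equation}\label{taylor}
\xi_\nu(\kappa)+\frac{pl}q=\sigma+u^2+O(\kappa^{-1/2}),\qquad
\delta-P=-ku\sqrt{\frac2{\pi w_*}}+O(\kappa^{-1}),
\end{equation}
where $\sigma:=\frac{w_*}\pi+\frac14-\frac{p(d-2)}{2q}$. Note that $q\sigma+\vartheta\in\mathbb Z$.

Fix a residue $l_0$ modulo $k$. For $l=l_0+ki$ set $h_i:=N_\nu(\kappa)+Pi$, so that $m-P=h_i-h_{i+1}$. By \eqref{phase} and \eqref{taylor},
\begin{equation}\label{floor}
h_i=\bigl\lfloor\sigma-pl_0/q+u^2+o(1)\bigr\rfloor.
\end{equation}
Call $\nu$ exceptional if $m\ne P$. For such an order, $\sigma-pl_0/q+u^2$ is within $o(1)$ of an integer, and so $qu^2$ is within $o(1)$ of $\vartheta+\mathbb Z$. As $\vartheta\in[\eta,1-\eta]$, it follows that $|u|\gtrsim1$ and $|\delta-P|\asymp\kappa^{-1/2}$. On the other hand, $\tau=(\delta-P)-(m-P)$, and $|\tau|\le1+O(1/\kappa)$ by Lemma \ref{lem:cot}. This forces
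\[
m-P=\operatorname{sign}(\delta-P)=-\operatorname{sign}u.
\]
Thus $h_i$ is monotone on each side of $u=0$ and moves by unit steps. By \eqref{floor}, exactly one exceptional order of our residue class corresponds to each solution $u$ of $\sigma-pl_0/q+u^2\in\mathbb Z$ in the zone, and there are no others.

Every such solution has the form $u=\pm\sqrt{(r+\vartheta)/q}$ with an integer $0\le r<A$, and so stays away from the endpoints of the zone. Conversely, this $u$ is a solution if and only if $pl_0\equiv q\sigma+\vartheta+r\pmod q$, which holds for exactly $k/q$ residues $l_0$. Hence each $r$ accounts for $2k/q$ exceptional orders. At these, $\rho=|\delta-P|\asymp\kappa^{-1/2}$ and
\[
g(\tau)=-\frac1\rho+O(1)=-\frac1k\sqrt{\frac{\pi w_*q}{2(r+\vartheta)}}\,\bigl(1+o(1)\bigr).
\]
The number of the other orders in the zone is $2\sqrt{2\pi w_*A/q}+O(1)$. For them $\tau=o(1)$, $\rho=1$, and $g(\tau)=1+o(1)$.

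Therefore $M\rho\gtrsim\sqrt\kappa$ in the zone, and the zone contributes $O(1)$ and $O(\kappa^{d-3/2})$ to the two sums in \eqref{errors}. The sum of $|g(\tau)|$ over the zone is $O(\sqrt\kappa)$, and the sum of $g(\tau)$ is
\[
\sqrt{\frac{2\pi w_*}q}\Bigl(2\sqrt A-\sum_{r=0}^{A-1}(r+\vartheta)^{-1/2}+o(1)\Bigr).
\]
Since $\nu^{d-2}w=\nu_*^{d-2}w_*(1+o(1))$ in the zone, the lemma follows from \eqref{hurwitz}.
\end{proof}

\subsection{Back to $D_L(\kappa)$}\label{sec:back}

We set $\Gamma_{L,q}:=\sum_{k>0,\ q\mid k}\gamma_{L,k}$. For a family $\vartheta=(\vartheta_{p/q})$ of numbers in $(0,1)$, we define
\begin{equation}\label{Z}
Z_L(\vartheta):=\sum_{p/q\in\mathcal F,\ q\le L}\frac{\Gamma_{L,q}\,\beta_{p/q}}{\sqrt q}\,\zeta(\tfrac12,\vartheta_{p/q}).
\end{equation}

\begin{theorem}\label{thm:asym}
Let $d\ge2$, let $L$ be odd, and let $\eta>0$. If $\kappa\to\infty$ subject to $\vartheta_{p/q}(\kappa)\in[\eta,1-\eta]$ for all $p/q\in\mathcal F$ with $q\le L$, then
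\[
D_L(\kappa)=-\frac4{(d-2)!}\sqrt{\frac2\pi}\;\kappa^{d+3/2}\bigl(Z_L(\vartheta(\kappa))+o(1)\bigr).
\]
\end{theorem}

\begin{proof}
We start from \eqref{DT}, where $c_{l,l+k}=O(\kappa^{d-2})$. By \eqref{E} and Lemma \ref{lem:glancing}, the orders outside $\mathcal I$ contribute $O(\kappa^{d+7/5})$. By Lemmas \ref{lem:pairs} and \ref{lem:cot} and the first estimate in \eqref{errors}, on $\mathcal I$ we may replace $E_\nu$ by $w^3/(3\pi)$ and $T_{\nu,k}$ by
\[
\frac{2w^3}{3\pi}+\frac{\kappa^2w}\pi\bigl(g(\tau)-1\bigr),
\]
with a total error $o(\kappa^{d+3/2})$. By the second estimate in \eqref{errors}, we may then replace $d_l$ and $c_{l,l+k}$ by their main terms in \eqref{cll}, with an error $O(\kappa^{d+1}\log\kappa)$. As $\sum_{k>0}\gamma_{L,k}=\frac12$, we obtain
\[
\begin{split}
D_L(\kappa)={}&\frac{C_d}{3\pi}\sum_{\nu\in\mathcal I}\nu^{d-2}\bigl((d+2)w^3-3\kappa^2w\bigr)\\
&+\frac{2C_d\kappa^2}\pi\sum_{\substack{0<k\le L\\k\text{ odd}}}\gamma_{L,k}\sum_{\nu\in\mathcal I}\nu^{d-2}w\,g(\tau)+o(\kappa^{d+3/2}),
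\end{split}
\]
where $\tau$ depends on $\nu$ and $k$. The summand in the first line is the $\nu$-derivative of $\nu^{d-1}w^3$, so its integral over $(0,\kappa)$ vanishes. Its supremum and total variation are $O(\kappa^{d+1})$, and its integral over $(\kappa-\kappa^{3/5},\kappa)$ is $O(\kappa^{d+7/5})$. The first line is therefore $O(\kappa^{d+7/5})$. We conclude by applying \eqref{resonant} to the second line.
\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

Baur's criterion in \cite{Ba26} classifies any given critical index by a finite computation. His asymptotic results concern the degree $L=2$. Theorem \ref{thm:asym} covers all odd degrees, which are the ones that we use to produce saddle points.

The formula can be compared with his table for $d=3$, where $\vartheta_{1/3}(\kappa)=\{-3\sqrt3\kappa/(2\pi)-1/4\}$. The leading term of $D_3$ is negative when this phase is below $0.3027\ldots$. The saddle points $n=34,45,53$ of the table have phases close to $0.23$, $0.01$, and $0.14$. The weak local minimizers $n=17,29,46$ have phases above $0.9$. The agreement at such low indices is not exact, since the saddle point $n=20$ has phase close to $0.36$. These numbers play no role in our proofs.

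The phase $\vartheta_{p/q}$ involves the length $2q\sin(\pi p/q)$ of the inscribed regular polygon with $q$ vertices and winding number $p$, as in the trace formula of Balian and Bloch \cite{BaBl72}. Near zero, $\zeta(\frac12,x)$ behaves like $x^{-1/2}$. The proof of Lemma \ref{lem:sum} shows that this singularity comes from two close eigenvalues of the ball, one included in the sum and the other excluded. It is the source of the instability in Theorem \ref{thm:main}.

\section{Applications}\label{sec:appl}

\subsection{The distribution of the phases}

Let $\kappa_i:=\lambda_{n_i}(\mathbb B)^{1/2}$. By Siegel's theorem, this sequence lists each zero $j_{\nu_l,s}$ exactly once.

\begin{lemma}\label{lem:weyl}
For every real $\omega\ne0$ we have $N^{-1}\sum_{i\le N}\mathrm e^{\mathrm i\omega\kappa_i}\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{phase}, the number of pairs $(l,s)$ with $j_{\nu,s}\le K$ is $\asymp K^2$. Among them, those for which $y:=\nu/j_{\nu,s}$ lies in a given interval of length $\eta$ are $O(\eta K^2+K)$ in number. Let $\phi(y):=\pi\omega/\sqrt{1-y^2}$. We choose a compact set $\mathcal C\subseteq[0,1)$ on which $\phi\notin2\pi\mathbb Z$, such that $[0,1]\setminus\mathcal C$ is a finite union of intervals of total length less than $\eta$.

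For $y\in\mathcal C$ and fixed $h$, formula \eqref{phase} gives $\omega j_{\nu,s+h}=\omega j_{\nu,s}+h\phi(y)+o(1)$ uniformly as $j_{\nu,s}\to\infty$. Shifting $s$ by $h$ changes our sum by $O(hK)$. Averaging over $0\le h<H$, we obtain
\[
\limsup_{K\to\infty}K^{-2}\Bigl|\sum_{\kappa_i\le K}\mathrm e^{\mathrm i\omega\kappa_i}\Bigr|
\lesssim\eta+\max_{y\in\mathcal C}\Bigl|\frac1H\sum_{h=0}^{H-1}\mathrm e^{\mathrm ih\phi(y)}\Bigr|.
\]
We let $H\to\infty$ and then $\eta\to0$.
\end{proof}

Now choose $i$ uniformly in $\{1,\dots,N\}$. By Lemma \ref{lem:weyl} and Weyl's criterion, any finite collection of the phases $\vartheta_{p/q}(\kappa_i)\in\mathbb R/\mathbb Z$ converges in law as $N\to\infty$. The limit laws are consistent and define a family $\Theta=(\Theta_{p/q})_{p/q\in\mathcal F}$ of random variables.

The Fourier coefficient of the law of $\Theta$ at a finitely supported integer vector $(a_{p/q})$ vanishes unless $\sum a_{p/q}\,q\sin(\pi p/q)=0$. In that case it is the product of the factors coming from the constant terms of the phases. Hence each $\Theta_{p/q}$ is uniform on $(0,1)$. Moreover, two subfamilies are independent whenever the $\mathbb Q$-spans of their numbers $\sin(\pi p/q)$ meet only at zero.

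\begin{lemma}\label{lem:indep}
The variables $\Theta_{p/q}$ are pairwise independent. If $L$ is an odd prime, then the variables $\Theta_{p/L}$ are mutually independent, and their family is independent of the $\sigma$-algebra $\mathcal G_L$ generated by the $\Theta_{p/q}$ with $q<L$.
\end{lemma}

\begin{proof}
Let $z_q:=\mathrm e^{2\pi\mathrm i/q}$. Since $q$ is odd, $2\mathrm i\sin(\pi p/q)=z_q^a-z_q^{-a}$, where $2a$ is the even one of $p$ and $q-p$. The map $p\mapsto a$ permutes the integers in $(0,q/2)$ that are prime to $q$. The conjugates $2\mathrm i\sin(2\pi a'/q)$, with $a'$ invertible modulo $q$, are distinct, again because $q$ is odd. So $2\mathrm i\sin(\pi p/q)$ generates $\mathbb Q(z_q)$.

If $\sin(\pi p/q)/\sin(\pi p'/q')$ is rational, it follows that $\mathbb Q(z_q)=\mathbb Q(z_{q'})$, and thus $q=q'$. The two generators are then conjugate and have the same norm. So the ratio is one and $p=p'$. This proves the first claim.

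Let $L$ be prime and let $Q$ be the product of the odd integers less than $L$. Then $\mathbb Q(z_L)\cap\mathbb Q(z_Q)=\mathbb Q$. A rational combination of the numbers $z_L^a-z_L^{-a}$, $0<a<L/2$, that lies in $\mathbb Q(z_Q)$ is both rational and purely imaginary, and hence zero. Its coefficients vanish because $z_L,\dots,z_L^{L-1}$ are linearly independent over $\mathbb Q$.
\end{proof}

\subsection{A positive proportion of saddle points in every dimension}

The function $x\mapsto\zeta(\frac12,x)$ decreases strictly on $(0,1]$ from $+\infty$ to $\zeta(\frac12)<0$. Let $x_0=0.3027\ldots$ be its only zero there.

\begin{theorem}\label{thm:all}
For every $d\ge2$, the set of critical indices $n_i$ with $D_3(\kappa_i)<0$ has density $x_0$. In particular, the ball is a saddle point of $S_n$ for infinitely many $n$.
\end{theorem}

\begin{proof}
For $L=3$ the sum \eqref{Z} has the single term $p/q=1/3$. Its coefficient is positive, because $\gamma_{3,3}$ is one eighth of the leading coefficient of $P_3$. By Theorem \ref{thm:asym}, for each small $\eta>0$ and all large $\kappa$, we have $D_3(\kappa)<0$ if $\vartheta_{1/3}(\kappa)\in[\eta,x_0-\eta]$, and $D_3(\kappa)>0$ if $\vartheta_{1/3}(\kappa)\in[x_0+\eta,1-\eta]$. Since $\Theta_{1/3}$ is uniform, it suffices to let $\eta\to0$.
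\end{proof}

\subsection{The disk and the three-dimensional ball are almost always saddle points}

From now on $d\in\{2,3\}$ and constants do not depend on $L$. Let $X_{p/q}:=\zeta(\frac12,\Theta_{p/q})$. By \eqref{hurwitz}, we have $\zeta(\frac12,x)=x^{-1/2}+O(1)$ and $\int_0^1\zeta(\frac12,x)\,dx=0$. So $X_{p/q}$ is bounded below, has mean zero, and satisfies $\mathbb P(|X_{p/q}|>y)\lesssim y^{-2}$. For an odd prime $L$ we write
\[
Z_L(\Theta)=Z_L'+Z_L'',\qquad Z_L':=\frac{\gamma_{L,L}}{\sqrt L}\sum_{0<p<L/2}\beta_{p/L}X_{p/L},
\]
so that $Z_L''$ collects the terms with $q<L$ and is $\mathcal G_L$-measurable.

\begin{lemma}\label{lem:tight}
We have $\gamma_{L,L}\gtrsim L^{-1/2}$, and there is a constant $C_0$ such that $\mathbb E|Z_L''|\le C_0$ for all odd primes $L$.
\end{lemma}

\begin{proof}
If $d=2$, then $P_L(\cos\varphi)=\cos L\varphi$. Hence $\gamma_{L,L}=\frac12$ and $Z_L''=0$.

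If $d=3$, then $P_L$ is the Legendre polynomial. For odd $k$ with $0<k\le L$ we have $\gamma_{L,k}=b_{(L-k)/2}\,b_{(L+k)/2}$, where $b_i:=4^{-i}\binom{2i}i\asymp(1+i)^{-1/2}$ (see \cite[\S4.9]{Sz75}). Thus
\[
\gamma_{L,k}\asymp\bigl(L(1+L-k)\bigr)^{-1/2},
\]
which gives the first claim. Let $k_q$ be the largest multiple of $q$ not exceeding $L$. The other multiples are at distance at least $q,2q,\dots$ from $L$, and so
\[
0\le\Gamma_{L,q}\lesssim\frac1q+\bigl(L(1+L-k_q)\bigr)^{-1/2}.
\]
An integer $k\le L$ has at most $2\sqrt L$ divisors. Therefore
\begin{equation}\label{square}
\sum_{3\le q\le L}\Gamma_{L,q}^2\log q\lesssim1+\log L\sum_{k=1}^L\frac{\sqrt L}{L(1+L-k)}\lesssim1.
\end{equation}
We split each $X_{p/q}$ into its parts on $\{|X_{p/q}|\le q^2\}$ and on $\{|X_{p/q}|>q^2\}$, and we center both parts. The first parts have variance $O(\log q)$ and are uncorrelated by Lemma \ref{lem:indep}. There are fewer than $q$ fractions with denominator $q$, so by \eqref{square} their contribution to $Z_L''$ has bounded variance. The second parts have $L^1$ norm $O(q^{-2})$. Since $\Gamma_{L,q}\le\frac12$, their contribution has $L^1$ norm $\lesssim\sum_qq^{-3/2}$.
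\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $d=2$ or $d=3$. Then the set of critical indices $n$ for which the ball is a saddle point of $S_n$ has density one.
\end{theorem}

\begin{proof}
We first show that the event
\[
\mathcal N:=\{Z_L(\Theta)\le0\text{ for all odd primes }L\}
\]
has probability zero. Fix $R>0$. For a small $\eta>0$ and a prime $L\ge7$, consider the events
\[
\mathcal B_L:=\{\Theta_{p/L}<\eta L^{-2}\text{ for some }p\in[L/6,L/3]\},\qquad
\mathcal C_L:=\{Z_L''\ge-R\}.
\]
By Lemma \ref{lem:indep}, $\mathcal B_L$ is independent of $\mathcal G_L$ and $\mathbb P(\mathcal B_L)\gtrsim\eta/L$. By Lemma \ref{lem:tight}, $\mathbb P(\mathcal C_L)\ge1-C_0/R$.

We have $0<\beta_{p/L}\le1$ for all $p$, and $\beta_{p/L}\gtrsim1$ for $p\in[L/6,L/3]$. As the $X_{p/L}$ are bounded below, there are constants $c,C>0$ such that
\[
\sum_{0<p<L/2}\beta_{p/L}X_{p/L}\ge(c\,\eta^{-1/2}-C)L\qquad\text{on }\mathcal B_L.
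\]
Since $\gamma_{L,L}\gtrsim L^{-1/2}$, we can choose $\eta$, depending only on $R$, so that $Z_L'>R$ on $\mathcal B_L$. Then $Z_L(\Theta)>0$ on $\mathcal B_L\cap\mathcal C_L$.

Let $\mathcal N_L\in\mathcal G_L$ be the event that $Z_{L'}(\Theta)\le0$ for all odd primes $L'<L$. The events $\mathcal N_L\cap\mathcal C_L\cap\mathcal B_L$ are pairwise disjoint, and $\mathcal N\subseteq\mathcal N_L$. Hence
\[
1\ge\sum_L\mathbb P(\mathcal B_L)\,\mathbb P(\mathcal N_L\cap\mathcal C_L),\qquad
\mathbb P(\mathcal N_L\cap\mathcal C_L)\ge\mathbb P(\mathcal N)-\frac{C_0}R.
\]
The series $\sum_L\mathbb P(\mathcal B_L)$ diverges, because the sum of the reciprocals of the primes does. It follows that $\mathbb P(\mathcal N)\le C_0/R$. As $R$ is arbitrary, $\mathbb P(\mathcal N)=0$.

Now let $\epsilon>0$. For $L_0\ge3$ and $\eta'>0$, let $\mathcal O$ be the open set of the families $(\vartheta_{p/q})_{q\le L_0}$ with all entries in $(\eta',1-\eta')$ and with $Z_L(\vartheta)>\eta'$ for some odd prime $L\le L_0$. By what we have just shown, we can choose $L_0$ and $\eta'$ so that $\mathbb P(\Theta\in\mathcal O)>1-\epsilon$. By convergence in law, the indices $n_i$ with $\vartheta(\kappa_i)\in\mathcal O$ have lower density at least $1-\epsilon$. By Theorem \ref{thm:asym}, all but finitely many of them satisfy $D_L(\kappa_i)<0$ for some $L\le L_0$. Proposition \ref{prop:second} completes the proof.
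\end{proof}

If $n$ is not a critical index, then a smooth deformation of the ball already decreases $S_n$ to first order (see \cite[Theorems 1.1 and 1.3]{Ba26}). Small smooth deformations of the ball are convex, so we deduce the following.

\begin{corollary}
Let $d=2$ or $d=3$. The number of $n\le N$ for which the ball minimizes $S_n$ among convex domains is $o\bigl(\#\{i:n_i\le N\}\bigr)$ as $N\to\infty$. The same then holds for the minimization among all open sets.
\end{corollary}

\begin{remark}
Two questions are not decided here. First, Baur \cite{Ba26} also conjectured that the disk and the three-dimensional ball are weak local minimizers for infinitely many $n$. Theorem \ref{thm:main} shows that these indices have density zero, but does not say whether they are finite in number. Second, the proof of Theorem \ref{thm:main} does not extend to $d\ge4$. In general $\gamma_{L,L}\asymp L^{1-d/2}$, so the events that correspond to $\mathcal B_L$ have probability of order $L^{2-d}$, and this is summable when $d\ge4$. This suggests that for $d\ge4$ the ball is stable for a positive proportion of the critical indices. We have not proved it, since that would require estimates that are uniform in $L$.
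\end{remark}

\end{document}
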